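# Attractors for critical and supercritical reaction-diffusion systems on arbitrary unbounded domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct global attractors for the Dirichlet problem
$$u_t+\beta(x)u-\sum_{ij}\partial_i(a_{ij}(x)\partial_ju)=f(x,u)$$
on any open set $\Omega\subset\mathbb R^N$, $N\ge3$, with measurable coefficients. The nonlinearity grows like $|u|^{\rho+1}$ and satisfies $f(x,u)\cdot u\le c(x)$; no monotonicity is assumed. At the critical exponent $\rho=4/(N-2)$ it suffices that $c\in L^1$, even for strongly coupled gradient systems. If the linear part is scalar, every larger $\rho$ is allowed, provided that $c$ also lies in $L^q$, $q=N\rho/(2\rho+4)$. An example shows that this exponent $q$ is optimal.

## 1. Introduction

This paper concerns the long-time behaviour of the system
$$\begin{aligned}u_t+\beta(x)u-\sum_{i,j=1}^N\partial_i(a_{ij}(x)\partial_ju)&=f(x,u),&&x\in\Omega,\ t>0,\\ u&=0,&&x\in\partial\Omega,\ t>0.\end{aligned}\tag{1.1}$$
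The unknown takes values in $\mathbb R^m$, $m\ge1$, and $\Omega$ is any nonempty open subset of $\mathbb R^N$, $N\ge3$. The coefficients are only measurable, and the local Lipschitz constant of $f(x,\cdot)$ grows like $|u|^\rho$. For the space $H^1_0$ the critical value is $\rho=4/(N-2)$.

Attractors on unbounded domains were obtained by Babin and Vishik [4] with weighted spaces, and by Wang [20] with tail estimates. Both papers assume that $\partial_uf$ is bounded from above. One-sided conditions also give access to supercritical growth: see Kostianko, Sun and Zelik [13] for systems on bounded smooth domains, and Cholewa and Rodríguez-Bernal [10] for higher order equations on $\mathbb R^N$.

Arrieta, Cholewa, Dlotko and Rodríguez-Bernal [2] treated scalar equations on smooth domains without monotonicity, under the condition $f(x,u)u\le C(x)u^2+D(x)|u|$. They compare solutions with those of a linear problem. In this approach, continued in [9], $C$ and $D$ are locally integrable to a power greater than $N/2$, and the solutions become bounded.

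Prizzi and Rybakowski [18] removed all smoothness assumptions on $\partial\Omega$ and $a_{ij}$. For $N=3$, $m=1$ and $\rho<4$ they proved that there is a global attractor in $H^1_0(\Omega)$ if both $f(x,u)u$ and $\int_0^uf(x,s)\,ds$ are bounded from above by a function $c\in L^1(\Omega)$. They observed that their proof covers gradient systems. They excluded the critical case, because the $\varepsilon$-regular solutions of [1] were not available in their setting.

Subcritical growth is still assumed in Prizzi's estimates of the Hausdorff dimension [17], and in Pereira's recent work on Neumann problems in nonsmooth bounded domains [16]. For $\Omega=\mathbb R^N$, Auscher and Bechtel [3] have proved existence and uniqueness of maximal solutions of scalar equations with measurable $a_{ij}$, $f=f(u)$ and scaling-critical data.

Here we settle the critical case of [18], for equations and for gradient systems, in all dimensions $N\ge 3$. For a scalar linear part we go on to arbitrary polynomial growth, and we find the exact Lebesgue exponent required of $c$. It is always smaller than $N/2$, and no $L^\infty$-bounds are used.

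### Notation

We put $2^*=2N/(N-2)$, $2_*=2N/(N+2)$ and
$$H=L^2(\Omega,\mathbb R^m),\qquad V=H^1_0(\Omega,\mathbb R^m),\qquad V\subset H\subset V'.$$
The bracket $\langle\cdot,\cdot\rangle$ denotes the scalar product of $H$ and the pairing of $V'$ with $V$. Without a subscript, $|u|$ is the pointwise Euclidean norm. Integrals without a domain are taken over $\Omega$, and $\widehat f(u)(x)=f(x,u(x))$. The letter $C$ denotes constants which may change from line to line.

**Definition 1.1.** A set $\mathcal W$ of nonnegative measurable functions on $\Omega$ is *form-small* if for each $\varepsilon>0$ there is a $C_\varepsilon$ with
$$\int W|v|^2\le\varepsilon|v|_{H^1}^2+C_\varepsilon|v|_{L^2}^2,\qquad W\in\mathcal W,\ v\in H^1_0(\Omega).$$
A function $W$ is form-small if $\{W\}$ is.

*Remark.* A compact set of nonnegative functions in $L^{N/2}$ is form-small. Indeed, $W\le k+(W-k)_+$, and $|(W-k)_+|_{L^{N/2}}\to0$ uniformly on the set as $k\to\infty$.

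**Hypothesis 1.2.**

1. $a_{ij}\in L^\infty(\Omega,\mathbb R^{m\times m})$ and $a_{ij}^T=a_{ji}$. There is an $a_0>0$ with $\sum_{ij}a_{ij}(x)\xi_j\cdot\xi_i\ge a_0\sum_i|\xi_i|^2$ for a.e. $x$ and all $\xi_1,\dots,\xi_N\in\mathbb R^m$.
2. $\beta$ is a measurable function with values in the symmetric $m\times m$ matrices, and $|\beta|$ is form-small.
3. The form $\langle u,v\rangle_1=\int\big(\sum_{ij}a_{ij}\partial_ju\cdot\partial_iv+\beta u\cdot v\big)$ satisfies $\lambda_1:=\inf\{\langle u,u\rangle_1\mid u\in V,\ |u|_{L^2}=1\}>0$.

**Hypothesis 1.3.** Let $\overline C>0$ and $\rho\ge4/(N-2)$, and set
$$q=\frac{N\rho}{2\rho+4},\qquad r=\frac{N\rho}2.$$

1. $a\ge0$ is form-small, and $0\le c\in L^1(\Omega)\cap L^q(\Omega)$.
2. $f\colon\Omega\times\mathbb R^m\to\mathbb R^m$ is measurable in $x$, and for a.e. $x$ and all $\xi,\eta$
$$|f(x,\xi)-f(x,\eta)|\le\overline C\big(a(x)+|\xi|^\rho+|\eta|^\rho\big)|\xi-\eta|.\tag{1.2}$$
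3. $f(x,\xi)\cdot\xi\le c(x)$ for a.e. $x$ and all $\xi$.

Smaller exponents $\rho$ are included, on replacing $a$ by $a+2$. We work in either of two situations.

- **(S)** The matrices $a_{ij}(x)$ and $\beta(x)$ are scalar multiples of the identity. This always holds if $m=1$.
- **(G)** $\rho=4/(N-2)$, and $f(x,\cdot)$ is a gradient for a.e. $x$.

Hypothesis 1.2 gives $\frac{a_0}2|u|_{H^1}^2\le\langle u,u\rangle_1+C|u|_{L^2}^2\le(1+C/\lambda_1)\langle u,u\rangle_1$. Hence $\|u\|=\langle u,u\rangle_1^{1/2}$ is an equivalent norm on $V$. Its dual norm is denoted by $\|\cdot\|_*$.

Define $A\colon V\to V'$ by $\langle Au,v\rangle=\langle u,v\rangle_1$. The part of $A$ in $H$ is positive and self-adjoint. Let $X^\alpha$ be its fractional power spaces, with $X^{-\alpha}=(X^\alpha)'$. Then $X^{1/2}=V$, and $A\colon X^{1-\alpha}\to X^{-\alpha}$ is an isomorphism for $\alpha\in[0,1/2]$.

The phase space is
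$$Y=V\cap L^r(\Omega,\mathbb R^m).$$
At the critical exponent, $q=1$ and $Y=V$. We shall see that $\widehat f$ maps $Y$ continuously into $V'$. A *solution* of (1.1) on an interval is a function which is continuous into $Y$, of class $C^1$ into $V'$, and satisfies
$$\dot u+Au=\widehat f(u).\tag{1.3}$$

Our main result is the following.

**Theorem 1.4.** *Assume Hypotheses 1.2 and 1.3, and either* (S) *or* (G).

1. *Each $u_0\in Y$ is the initial value of exactly one solution on $[0,\infty[$. These solutions form a global semiflow $\pi$ on $Y$.*
2. *$\pi$ has a global attractor $\mathcal A$. It attracts, in the norm of $Y$, every subset of $Y$ which is bounded in $H$.*
3. *The map $u\mapsto Au-\widehat f(u)$ is continuous from $\mathcal A$ to $H$. If* (S) *holds, $f(\cdot,0)\in H$ and $(N-4)\rho<4$, then $\mathcal A$ is a compact subset of $X^{1-\alpha}$ for every $\alpha\in[0,1/2]$ such that*
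$$\int a|u||v|\le C\|u\|\,|v|_{X^\alpha},\qquad u,v\in V.\tag{1.4}$$
4. *Suppose that for a.e. $x$ and all $\xi,\eta$*
$$(f(x,\xi)-f(x,\eta))\cdot(\xi-\eta)\le\big(\mu+W(x)+C'|\xi|^\rho+C'|\eta|^\rho\big)|\xi-\eta|^2,\tag{1.5}$$
*where $0\le\mu<\lambda_1$, $C'\ge0$, $W\ge0$, and $v\mapsto W^{1/2}v$ is compact from $V$ to $H$. Then $\mathcal A$ has finite fractal dimension in $V$.*

For $N=3$, $m=1$ and $\rho=4$, this contains the main theorem of [18] and extends it to critical growth. The bound on the primitive of $f$ is no longer needed, and $f(\cdot,0)\in L^2$ is used only in part 3.

The regularity statement also improves. In [18] one assumes $|a^{1/2}v|_{L^2}\le C|v|_{H^1}^\gamma|v|_{L^2}^{1-\gamma}$ for some $\gamma\in\,]0,1[$. By [18, Lemma 5.2], this gives $|a^{1/2}v|_{L^2}\le C|v|_{X^\alpha}$, and hence (1.4), for all $\alpha>\gamma/2$. The further restriction $\alpha>(\rho-2)/4$ of [18] disappears. If $u\mapsto au$ is bounded from $V$ to $H$, we may take $\alpha=0$ for every $\rho$, whereas [18] requires $\rho=2$.

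The condition on $c$ is sharp.

**Theorem 1.5.** *Let $m=1$, $\rho>4/(N-2)$ and $A=-\Delta+1$, and let $\Omega$ contain the closure of the unit ball $B$. There is a function $f$, of class $C^1$ in $u$, with*
$$f(x,0)=0,\qquad|\partial_uf(x,u)|\le C|u|^\rho,\qquad\max\Big\{f(x,u)u,\int_0^uf(x,s)\,ds\Big\}\le c(x):=C|x|^{-N/q}1_B(x),$$
*such that $\widehat f$ maps $V$ continuously into $V'$ and the following hold.*

1. *For some $u_0\in C_c^\infty(\Omega)$ there is no solution on $[0,1]$ with $u(0)=u_0$.*
2. *Equation* (1.3) *is satisfied by a nonzero $u\in C([0,1],V)\cap C^1([0,1],V')$ with $u(0)=0$.*

This $c$ lies in weak $L^q$ and in $L^p$ for $1\le p<q$. Thus $L^q$ cannot be replaced by any of these spaces in Theorem 1.4. For $N=3$ and any $\rho>4$, the example satisfies all hypotheses of [18] except the restriction on $\rho$, and uniqueness in $H^1_0$ fails. So the theorem of [18] extends to $\rho=4$ and no further.

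The proofs rest on a local theory in the triple $V\subset H\subset V'$ which needs no elliptic regularity. In case (S), we show that the hypotheses produce a barrier in $H^1_0\cap L^r$, in general unbounded. It excludes both concentration and escape to infinity. In case (G) there is no maximum principle, and concentration is excluded by applying Fatou's lemma at suitably chosen times. We do not treat nonscalar linear parts outside case (G).

## 2. Preliminaries

A *global semiflow* on a metric space $Y$ is a continuous map $(t,y)\mapsto y\pi t$ from $[0,\infty[\,\times Y$ to $Y$ with $y\pi0=y$ and $y\pi(t+s)=(y\pi t)\pi s$. A set $\mathcal A$ is *invariant* if $\mathcal A\pi t=\mathcal A$ for all $t\ge0$. It *attracts* a set $E$ if $\sup_{y\in E}\operatorname{dist}(y\pi t,\mathcal A)\to0$ as $t\to\infty$. A *global attractor* is a compact invariant set attracting all bounded sets.

The *fractal dimension* of a compact set is $\limsup_{\varepsilon\to0}\log n(\varepsilon)/\log(1/\varepsilon)$, where $n(\varepsilon)$ is the least number of sets of diameter at most $\varepsilon$ which cover it.

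The following criterion is standard.

**Proposition 2.1.** *Let $E\subset Y$ be nonempty. Suppose that $(y_n\pi t_n)_n$ has a convergent subsequence whenever $y_n\in E$ and $t_n\to\infty$. Then the set $\mathcal A$ of all limits of such sequences is compact and invariant, and it attracts $E$.*

*Proof.* Attraction follows at once by contradiction. Given $z_n\in\mathcal A$, choose $y_n\in E$ and $t_n\ge n$ with $\operatorname{dist}(y_n\pi t_n,z_n)<1/n$. Then a subsequence of $(z_n)$ converges in $\mathcal A$, so $\mathcal A$ is compact. Continuity gives $\mathcal A\pi t\subset\mathcal A$. If $z=\lim y_n\pi t_n$, a subsequence of $y_n\pi(t_n-t)$ converges to some $z'\in\mathcal A$, and $z'\pi t=z$. ∎

Put $Z_T=L^2(0,T;V)\cap H^1(0,T;V')$. We use the same symbol for any number of components. We recall three facts from [14]:

- $Z_T\subset C([0,T],H)$.
- $\frac d{dt}|u|_{L^2}^2=2\langle\dot u,u\rangle$ for $u\in Z_T$.
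- For $h\in L^2(0,T;V')$ and $u_0\in H$, exactly one $u\in Z_T$ satisfies $\dot u+Au=h$ and $u(0)=u_0$. It depends continuously on $(h,u_0)$.

We also use that a Lipschitz map $g$ between Euclidean spaces with $g(0)=0$ acts on $H^1_0$ by composition, with $|g(v)|_{H^1}\le C|v|_{H^1}$.

**Lemma 2.2.** *Let $\Gamma\subset\mathbb R^l$ be closed and convex, with nonempty interior and $0\in\Gamma$. Let $j\in C(\Gamma)$ be $C^1$ in the interior, and suppose that $\nabla j$ extends to a Lipschitz map $g$ on $\Gamma$. Assume $j(0)=0$ and $g(0)=0$. If $w\in Z_T$ takes values in $\Gamma$, then $t\mapsto\int j(w(t))$ is absolutely continuous, with derivative $\langle\dot w,g(w)\rangle$.*

*Proof.* Extend $g$ to $\mathbb R^l$ by composing it with the projection onto $\Gamma$. Let $0<s<t<T$. The time mollifications $w_\varepsilon$ take values in $\Gamma$, and
$$\int j(w_\varepsilon(t))-\int j(w_\varepsilon(s))=\int_s^t\langle\dot w_\varepsilon,g(w_\varepsilon)\rangle.$$
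We have $w_\varepsilon\to w$ in $C([s,t],H)$ and $\dot w_\varepsilon\to\dot w$ in $L^2(s,t;V')$. The functions $g(w_\varepsilon)$ are bounded in $L^2(s,t;V)$, so they converge weakly there to $g(w)$. Thus the identity holds for $w$. It extends to $s=0$ and $t=T$ by continuity. ∎

## 3. Some results on abstract parabolic equations

In this section only Hypothesis 1.2 is assumed. For $\lambda\ge0$ put $\|v\|_\lambda^2=\|v\|^2+\lambda|v|_{L^2}^2$, and let $\|\cdot\|_{\lambda,*}$ be the dual norm.

**Proposition 3.1.** *Let $G\colon[0,T]\times V\to V'$ be continuous, with*
$$\|G(t,u)-G(t,v)\|_{\lambda,*}\le\tfrac12\|u-v\|_\lambda.\tag{3.1}$$
*For each $u_0\in H$, exactly one $u\in Z_T$ satisfies $\dot u+Au=G(t,u)$ and $u(0)=u_0$.*

*Proof.* If $\dot w+Aw=h$ and $w(0)=0$, then testing with $e^{-2\lambda t}w$ gives
$$\int_0^Te^{-2\lambda t}\|w\|_\lambda^2\,dt\le\int_0^Te^{-2\lambda t}\|h\|_{\lambda,*}^2\,dt.$$
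Hence the map sending $v$ to the solution of $\dot u+Au=G(t,v)$, $u(0)=u_0$, is a contraction for an equivalent norm on $L^2(0,T;V)$. ∎

**Theorem 3.2.** *Let $G\colon V\to V'$ be independent of $t$ and satisfy* (3.1). *For $u_0,v_0\in H$, let $u(t)=S(t)u_0$ and $v(t)=S(t)v_0$, $t\ge0$, be given by Proposition 3.1.*

1. *For $t\ge0$,*
$$|u(t)-v(t)|_{L^2}^2+\int_0^t\|u-v\|^2\,ds\le e^{\lambda t}|u_0-v_0|_{L^2}^2.\tag{3.2}$$
2. *$u\in H^1_{\rm loc}(]0,\infty[,V)\cap C^1(]0,\infty[,H)$. If $|u_0|_{L^2},|v_0|_{L^2}\le R$ and $0<t\le T$, then*
$$\|u(t)-v(t)\|^2\le C(R,T)\,t^{-1}|u_0-v_0|_{L^2}.\tag{3.3}$$
3. *For $t>0$, the map $u_0\mapsto\dot u(t)$ is continuous from $H$ to $H$.*
4. *The map $(t,u_0)\mapsto S(t)u_0$ is continuous from $[0,\infty[\,\times V$ to $V$.*

*Proof.* The map $M=G-A\colon V\to V'$ is Lipschitz, and (3.1) gives
$$2\langle M(y)-M(z),y-z\rangle+\|y-z\|^2\le\lambda|y-z|_{L^2}^2,\qquad y,z\in V.\tag{3.4}$$
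So $w=u-v$ satisfies
$$\tfrac d{dt}|w|_{L^2}^2+\|w\|^2\le\lambda|w|_{L^2}^2,\tag{3.5}$$
which proves part 1.

*Part 2.* Inequality (3.5) also holds for $w_h=(u(\cdot+h)-u)/h$, $h>0$. Multiply it by $t^2$ and use $2t|w_h|_{L^2}^2\le\frac12t^2\|w_h\|^2+2\|w_h\|_*^2$. Gronwall's lemma yields
$$t^2|w_h(t)|_{L^2}^2+\frac12\int_0^ts^2\|w_h\|^2\,ds\le2e^{\lambda t}\int_0^{t+h}\|\dot u\|_*^2\,ds.$$
Hence $u\in H^1_{\rm loc}(]0,\infty[,V)$. As $M$ is Lipschitz, $\dot u=M(u)\in H^1_{\rm loc}(]0,\infty[,V')$. Therefore $\dot u$ is continuous into $H$ for $t>0$. Letting $h\to0$, we obtain
$$t^2|\dot u(t)|_{L^2}^2+\frac12\int_0^ts^2\|\dot u\|^2\,ds\le2e^{\lambda t}\int_0^t\|M(u)\|_*^2\,ds.\tag{3.6}$$
By (3.2) with $v_0=0$, the right side is bounded for $|u_0|_{L^2}\le R$ and $t\le T$. Now (3.3) follows from (3.4) with $y=u(t)$, $z=v(t)$, together with (3.2) and (3.6).

*Part 3.* We use an energy argument of the type found in [5]. Let $u_n=S(\cdot)u_n(0)$ with $u_n(0)\to u_0$ in $H$. By (3.3), $\dot u_n\to\dot u$ in $C([t/2,t],V')$. By (3.6), $(\dot u_n)$ is bounded in $L^2(t/2,t;V)$ and in $C([t/2,t],H)$. Hence $\dot u_n\to\dot u$ in $L^2(t/2,t;H)$, and $\dot u_n(t)\rightharpoonup\dot u(t)$ in $H$.

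Applying (3.5) to difference quotients shows that $e^{-\lambda s}|\dot u_n(s)|_{L^2}^2$ is nonincreasing. Thus, for $0<\tau<t/2$,
$$\limsup_n|\dot u_n(t)|_{L^2}^2\le\frac{e^{\lambda\tau}}\tau\int_{t-\tau}^t|\dot u|_{L^2}^2\,ds.$$
Letting $\tau\to0$, we see that the convergence of $\dot u_n(t)$ is strong.

*Part 4.* By part 2, only continuity at $t=0$ remains. Let $y_n\to y$ in $V$ and $0<t_n\to0$. Put $u_n=S(\cdot)y_n$ and $w_n=u_n-y_n$.

Fix $\varepsilon\in\,]0,1]$. Since $H$ is dense in $V'$, there is an $h\in H$ with $\|M(y_n)-h\|_*\le\varepsilon$ for large $n$. Then
$$2\langle M(y_n),w_n\rangle\le\tfrac12\|w_n\|^2+3\varepsilon^2+\varepsilon^{-2}|h|_{L^2}^2|w_n|_{L^2}^2.$$
With $L=\lambda+\varepsilon^{-2}|h|_{L^2}^2$, inequality (3.4) gives, at every $t>0$,
$$2\langle\dot u_n,w_n\rangle+\tfrac12\|w_n\|^2\le3\varepsilon^2+L|w_n|_{L^2}^2.\tag{3.7}$$
By Gronwall's lemma, for large $n$,
$$|w_n(t_n)|_{L^2}^2+\frac12\int_0^{t_n}\|w_n\|^2\,ds\le4\varepsilon^2t_n.$$
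Hence $\int_0^{t_n}\|M(u_n)\|_*^2\,ds\le Ct_n$, and (3.6) gives $|\dot u_n(t_n)|_{L^2}\le Ct_n^{-1/2}$. Here $C$ is independent of $n$ and $\varepsilon$. Inserting these bounds in (3.7) at $t=t_n$, we find
$$\tfrac12\|w_n(t_n)\|^2\le3\varepsilon^2+4L\varepsilon^2t_n+C\varepsilon.$$
Let $n\to\infty$ and then $\varepsilon\to0$. It follows that $u_n(t_n)\to y$ in $V$. ∎

## 4. Some estimates for the scalar operator

In this section we assume Hypothesis 1.2 and (S). Then $A$ acts on each component as a scalar operator $A_0$. We keep the notation $\langle\cdot,\cdot\rangle_1$ and $\|\cdot\|$ for scalar functions.

Since $\langle v,v_+\rangle_1=\|v_+\|^2$, testing with negative parts shows that $A_0^{-1}$ and $e^{-tA_0}$ preserve nonnegativity. The next lemma is a form of Kato's inequality.

**Lemma 4.1.** *Let $u\in V$, and let $0\le\varphi\in H^1_0(\Omega)$ vanish where $u=0$. Suppose that $z=\varphi u/|u|$, defined as $0$ where $u=0$, belongs to $V$. Then $\langle u,z\rangle_1\ge\langle|u|,\varphi\rangle_1$.*

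*Proof.* The terms containing $\beta$ coincide. The gradients of $u$ and $|u|$ vanish a.e. on $\{u=0\}$. On $\{u\ne0\}$ put $e=u/|u|$, and differentiate along almost every line parallel to an axis. Since $e\cdot\partial_ie=0$,
$$\sum_{ij}a_{ij}\partial_ju\cdot\partial_iz=\sum_{ij}a_{ij}\partial_j|u|\,\partial_i\varphi+|u|\varphi\sum_{ij}a_{ij}\partial_je\cdot\partial_ie.$$
The last sum is nonnegative. ∎

The remaining estimates use the truncation method of Brezis and Kato [7]; see also [15] for semigroups with form-bounded potentials. For $p\ge2$, $k>0$ and $0\le v\in H^1_0(\Omega)$, put
$$v_k=\min(v,k),\qquad y=v\,v_k^{p/2-1}.$$

**Lemma 4.2.** *Let $p\ge2$ and let $\mathcal W$ be form-small. There are $\kappa,C>0$, independent of $v$, $k$ and $W\in\mathcal W$, such that*
$$\langle v,v\,v_k^{p-2}\rangle_1-\int Wy^2\ge\kappa|y|_{L^{2^*}}^2-C|y|_{L^2}^2.$$

*Proof.* Computing separately on $\{v<k\}$ and $\{v\ge k\}$, we get
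$$\sum_{ij}a_{ij}\partial_jv\,\partial_i(v\,v_k^{p-2})\ge\frac{4(p-1)}{p^2}a_0|\nabla y|^2.$$
The other terms are bounded below by $-\int(|\beta|+W)y^2$. Apply form-smallness and the Sobolev inequality. ∎

**Proposition 4.3.** *Let $2\le p<\infty$. Then $e^{-tA_0}$ is a strongly continuous semigroup on $L^2\cap L^p$, and*
$$|e^{-tA_0}v_0|_{L^p}\le C_pe^{-\lambda_1t}|v_0|_{L^2},\qquad t\ge1,\ v_0\in L^2(\Omega).\tag{4.1}$$

*Proof.* Let $0\le v_0\in L^2\cap L^p$ and $v(t)=e^{-tA_0}v_0$. The function $j(s)=\int_0^s\sigma\min(\sigma,k)^{p-2}d\sigma$ satisfies $y^2/p\le j(v)\le v^p/p$. By Lemmas 2.2 and 4.2,
$$\frac d{dt}\int j(v)+\kappa|y|_{L^{2^*}}^2\le C\int j(v).$$
Put $\nu=2^*/2>1$. Integrating and letting $k\to\infty$, we obtain
$$|v(t)|_{L^p}^p+p\kappa\int_0^t|v(s)|_{L^{p\nu}}^p\,ds\le e^{Ct}|v_0|_{L^p}^p.\tag{4.2}$$

Splitting general data into positive and negative parts, we see that the semigroup is bounded on $L^2\cap L^p$, locally uniformly in $t$. The same holds with $2p$ in place of $p$. Strong continuity follows by interpolation for data in $L^2\cap L^{2p}$, and then by density.

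Given $t>0$, (4.2) provides an $s\in\,]0,t[$ with $|v(s)|_{L^{p\nu}}\le C(t)|v_0|_{L^p}$. Applying (4.2) with exponent $p\nu$ on $[s,t]$, we find that $e^{-tA_0}$ is bounded from $L^2\cap L^p$ to $L^2\cap L^{p\nu}$. Finitely many such steps, starting from $p=2$, and interpolation show that $e^{-A_0}$ is bounded from $L^2$ to every $L^p$, $2\le p<\infty$. This implies (4.1). ∎

**Proposition 4.4.** *Let $2^*\le\ell<\infty$, and define $p$, $s$, $\sigma$ by*
$$p=\frac{2\ell}{2^*},\qquad\frac1s=\frac1\ell+\frac2N,\qquad\frac1\sigma=\frac2\ell+\frac2N.$$
*Let $\mathcal W$ be form-small. Suppose that $0\le v\in H^1_0(\Omega)$ satisfies*
$$\langle v,v\,v_k^{p-2}\rangle_1\le\int(Wv^2+hv+g)\,v_k^{p-2}\qquad\text{for all }k>0,$$
*where $W\in\mathcal W$, $0\le h\in L^s$ and $0\le g\in L^\sigma$. Then $|v|_{L^\ell}\le C$, where $C$ depends only on $A_0$, $\ell$, $\mathcal W$ and upper bounds for $|v|_{L^2}$, $|h|_{L^s}$, $|g|_{L^\sigma}$.*

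*Proof.* We have $v\,v_k^{p-2}\le y^{2(p-1)/p}$ and $v_k^{p-2}\le y^{2(p-2)/p}$. Moreover,
$$\frac1s+\frac{p-1}\ell=\frac1\sigma+\frac{p-2}\ell=1.$$
Lemma 4.2 and Hölder's inequality give
$$\kappa|y|_{L^{2^*}}^2\le C|y|_{L^2}^2+|h|_{L^s}|y|_{L^{2^*}}^{2(p-1)/p}+|g|_{L^\sigma}|y|_{L^{2^*}}^{2(p-2)/p}.$$
Splitting $\Omega$ at the level $v=R$ and using Chebyshev's inequality, we also have
$$|y|_{L^2}^2\le R^{p-2}|v|_{L^2}^2+(|v|_{L^2}/R)^{4/N}|y|_{L^{2^*}}^2.$$
For large $R$ the last term can be absorbed. The remaining powers of $|y|_{L^{2^*}}$ on the right are less than $2$, so this norm is bounded independently of $k$. Let $k\to\infty$. ∎

## 5. Some estimates for the nonlinearity

In this section we assume Hypotheses 1.2 and 1.3. We first show that the growth condition turns the bound on $f\cdot\xi$ into one which is linear in $|\xi|$.

**Lemma 5.1.** *Put $b=\sqrt{ac}+c^{(\rho+1)/(\rho+2)}$ and $D=(1+2\overline C)b$. For a.e. $x$ and all $\xi$,*
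$$|f(x,0)|\le D(x),\qquad f(x,\xi)\cdot\xi\le D(x)|\xi|.\tag{5.1}$$
*Moreover, $\int D|v|\le C\|v\|$ for $v\in V$.*

*Proof.* Fix $x$ and omit it from the notation. If $c=0$, then $f(\xi)\cdot\xi\le0$ for all $\xi$. By continuity $f(0)=0$, and (5.1) holds.

If $c>0$, let $\tau=\min\{\sqrt{c/a},\,c^{1/(\rho+2)}\}$, the first entry being $\infty$ if $a=0$. Then $c/\tau\le b$ and $a\tau+\tau^{\rho+1}\le b$. By (1.2), $|f(\xi)-f(0)|\le\overline Cb$ for $|\xi|\le\tau$. For each unit vector $e$ it follows that
$$f(0)\cdot e\le f(\tau e)\cdot e+\overline Cb\le(1+\overline C)b.$$
Thus $|f(\xi)|\le D$ for $|\xi|\le\tau$. For $|\xi|\ge\tau$ we have $f(\xi)\cdot\xi\le c\le b|\xi|$. This proves (5.1).

Finally, $\int\sqrt{ac}\,|v|\le|c|_{L^1}^{1/2}|a^{1/2}v|_{L^2}$. Also $c^{(\rho+1)/(\rho+2)}\in L^{2_*}$, because $\rho\ge4/(N-2)$ implies $1\le2_*(\rho+1)/(\rho+2)\le q$. ∎

For $u,v\in Y$ put $W_{u,v}=\overline C(a+|u|^\rho+|v|^\rho)$. For $z\in V$,
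$$\int|\widehat f(u)-\widehat f(v)||z|\le\Big(\int W_{u,v}|u-v|^2\Big)^{1/2}\Big(\int W_{u,v}|z|^2\Big)^{1/2}.\tag{5.2}$$
We have $\int|u|^\rho|z|^2\le|u|_{L^r}^\rho|z|_{L^{2^*}}^2$ and $\widehat f(0)\in V'$. Hence $\widehat f\colon Y\to V'$ is defined and Lipschitz on bounded sets.

Choose $C_S$ with $|z|_{L^{2^*}}\le C_S\|z\|$ on $V$, and define $\delta>0$ by $2^{\rho+1}\overline CC_S^2\delta^\rho=1/4$. For $k>0$ set
$$K_k=\{v\in V\mid |(|v|-k)_+|_{L^r}\le\delta\}.$$
This is a convex subset of $Y$ containing $0$. By Fatou's lemma it is closed in $V$.

**Lemma 5.2.**

1. *If $Q\subset L^r(\Omega)$ is compact, there is a $k$ such that $K_k$ contains every $v\in V$ satisfying $|v|\le\Psi+\varphi$ with $\Psi\in Q$ and $|\varphi|_{L^r}\le\delta/2$. In particular, each compact subset of $Y$ lies in the $Y$-interior of some $K_k$.*
2. *For each $k$ there is a $\lambda\ge0$ such that*
$$\int W_{u,v}|z|^2\le\tfrac12\|z\|_\lambda^2,\qquad u,v\in K_k,\ z\in V.\tag{5.3}$$
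*If $u,v\in K_k$, $w\in V$ and $|u-v|\le|w|$, then*
$$\|\widehat f(u)-\widehat f(v)\|_{\lambda,*}\le\tfrac12\|w\|_\lambda.\tag{5.4}$$

*Proof.* The functions $\Psi\mapsto|(\Psi-k)_+|_{L^r}$ are $1$-Lipschitz on $L^r$ and decrease to $0$ as $k\to\infty$. They are therefore at most $\delta/2$ on $Q$ for large $k$. This proves part 1.

Since $|u|^\rho\le2^\rho\big(k^\rho+(|u|-k)_+^\rho\big)$, the choice of $\delta$ gives
$$\int W_{u,v}|z|^2\le\overline C\int a|z|^2+\tfrac14\|z\|^2+2^{\rho+1}\overline Ck^\rho|z|_{L^2}^2.$$
As $a$ is form-small, (5.3) follows. Together with (5.2) it gives (5.4). ∎

Let $\Pi_k$ be the nearest-point projection of the Hilbert space $(V,\|\cdot\|_\lambda)$ onto $K_k$. It is $1$-Lipschitz, so $G=\widehat f\circ\Pi_k$ satisfies (3.1). Let $S_k(t)$ be the corresponding maps of Theorem 3.2.

**Proposition 5.3.** *A function $u\in Z_T$ with $u(t)\in K_k$ for a.e. $t$ satisfies* (1.3) *if and only if $u=S_k(\cdot)u(0)$. Every solution of* (1.1) *on $[0,T]$ has this form for some $k$, and is determined by its initial value.*

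*Proof.* The first assertion holds because $G=\widehat f$ on $K_k$. By Lemma 5.2, the ranges of any two solutions on $[0,T]$ lie in a common $K_k$. ∎

The next lemma says that, at the critical exponent, $A-\widehat f$ has Browder's property $(S)_+$ [8].

**Lemma 5.4.** *Let $\rho=4/(N-2)$. If $v_n\rightharpoonup v$ in $V$ and $\langle Av_n-\widehat f(v_n),v_n-v\rangle\to0$, then $v_n\to v$ in $V$.*

*Proof.* It suffices to find a strongly convergent subsequence of any given subsequence. By Rellich's theorem on balls, applied to the extensions by zero, we may therefore assume that $v_n\to v$ a.e. Fatou's lemma for $c-\widehat f(v_n)\cdot v_n\ge0$ gives
$$\limsup_n\int\widehat f(v_n)\cdot v_n\le\int\widehat f(v)\cdot v.$$
Since $\rho+1=2^*-1$, for every measurable $E\subset\Omega$ we have
$$\int_E|\widehat f(v_n)||v|\le\int_ED|v|+C\Big(\int_Ea|v|^2\Big)^{1/2}+C\Big(\int_E|v|^{2^*}\Big)^{1/2^*},$$
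with $C$ independent of $n$ and $E$. By Vitali's theorem, $\int\widehat f(v_n)\cdot v\to\int\widehat f(v)\cdot v$. Hence $\limsup\langle\widehat f(v_n),v_n-v\rangle\le0$, and so
$$\limsup_n\|v_n-v\|^2=\limsup_n\langle Av_n,v_n-v\rangle\le0.\qquad∎$$

## 6. Barriers, tail estimates and the existence of attractors

We continue to assume Hypotheses 1.2 and 1.3. Every solution satisfies $\frac12\frac d{dt}|u|_{L^2}^2+\|u\|^2\le|c|_{L^1}$. Hence
$$|u(t)|_{L^2}^2\le e^{-2\lambda_1t}|u(0)|_{L^2}^2+\frac{|c|_{L^1}}{\lambda_1},\qquad\int_0^t\|u\|^2ds\le\tfrac12|u(0)|_{L^2}^2+t|c|_{L^1}.\tag{6.1}$$
In each of the two cases we shall prove the following form of asymptotic compactness.

> **(AC)** If $(y_n)$ is a sequence in $Y$ which is bounded in $H$, and $t_n\to\infty$, then $(y_n\pi t_n)$ has a subsequence converging in $Y$.

In case (S) we compare with a linear problem, an idea taken from [2].

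**Theorem 6.1.** *Assume* (S). *Then $\psi=A_0^{-1}D$ belongs to $H^1_0(\Omega)\cap L^r(\Omega)$. The solutions of* (1.1) *form a global semiflow $\pi$ on $Y$ which satisfies* (AC) *and*
$$|u_0\pi t|\le\psi+e^{-tA_0}|u_0|\quad\text{a.e. in }\Omega,\qquad u_0\in Y,\ t\ge0.\tag{6.2}$$

*Proof.* We shall use this consequence of Vitali's theorem:

> $(*)$ If $v_n\to v$ a.e. or in $H$, and $|v_n|\le\Psi_n$ with $\{\Psi_n\}$ relatively compact in $L^p$, $p<\infty$, then $v_n\to v$ in $L^p$.

*Step 1: the barrier.* By Lemma 5.1, $\psi$ is a well-defined nonnegative element of $H^1_0(\Omega)$. We have
$$D\psi\le C\big(a\psi^2+c^{(\rho+1)/(\rho+2)}\psi+c\big).$$
For $\ell=r$, the exponents in Proposition 4.4 are $\sigma=q$ and $s=q(\rho+2)/(\rho+1)$. Since $c\in L^q$, that proposition gives $\psi\in L^r$.

*Step 2: a truncated problem.* Let $u_0\in Y$ and $T>0$, and put $\Psi(t)=\psi+e^{-tA_0}|u_0|\ge0$. By Proposition 4.3, $\Psi$ is continuous into $H^1_0\cap L^r$. Also $\Psi\in Z_T$ and $\dot\Psi+A_0\Psi=D$. Choose $k$ as in Lemma 5.2 for $Q=\Psi([0,T])$.

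Let $P_\sigma$ be the projection of $\mathbb R^m$ onto the closed ball with centre $0$ and radius $\sigma\ge0$. Then $|P_\sigma\xi-P_\tau\eta|\le|\xi-\eta|+|\sigma-\tau|$, and $P_{\Psi(t)}v\in K_k$ for $v\in V$. Define
$$G(t,v)=\widehat f(P_{\Psi(t)}v).$$
By (5.4), $G$ satisfies (3.1) and $\|G(t,v)-G(s,v)\|_{\lambda,*}\le\frac12\|\Psi(t)-\Psi(s)\|_\lambda$. Proposition 3.1 gives a $u\in Z_T$ with $\dot u+Au=G(t,u)$ and $u(0)=u_0$.

*Step 3: removal of the truncation.* Put $\varphi=(|u|-\Psi)_+$ and $z=u-P_\Psi u=\varphi u/|u|$. Where $\varphi>0$ we have $P_\Psi u=\Psi u/|u|$, so (5.1) gives
$$f(x,P_\Psi u)\cdot z\le D\varphi.$$
Here the first inequality of (5.1) is used at points where $\Psi=0$.

Apply Lemma 2.2 to $j(\xi,\sigma)=\frac12(|\xi|-\sigma)_+^2$ on $\mathbb R^m\times[0,\infty[$. With Lemma 4.1 we obtain
$$\begin{aligned}\frac12\frac d{dt}|\varphi|_{L^2}^2&=\langle\dot u,z\rangle-\langle\dot\Psi,\varphi\rangle\\&\le-\langle|u|,\varphi\rangle_1+\int D\varphi+\langle\Psi,\varphi\rangle_1-\int D\varphi=-\|\varphi\|^2.\end{aligned}$$
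Since $\varphi(0)=0$, it follows that $|u(t)|\le\Psi(t)$ on $[0,T]$. Thus $u$ satisfies (1.3), and $u=S_k(\cdot)u_0$ by Proposition 5.3.

By Theorem 3.2(4), $u$ is continuous into $V$. By $(*)$, it is continuous into $L^r$. So $u$ is a solution. As solutions are unique and $T$ is arbitrary, $u_0\pi t$ is defined for all $t\ge0$ and satisfies (6.2).

*Step 4: continuity.* Let $y_n\to y$ in $Y$ and $t_n\to t$ in $[0,T]$. The functions $\psi+e^{-sA_0}|z|$, with $s\in[0,T]$ and $z\in\{y,y_1,y_2,\dots\}$, form a compact subset of $L^r$. So all the corresponding solutions lie in one $K_k$ on $[0,T]$. Theorem 3.2(4) gives $y_n\pi t_n\to y\pi t$ in $V$, and $(*)$ gives convergence in $L^r$.

*Step 5: compactness.* Let $(y_n)$ and $(t_n)$ be as in (AC), and put $u_n(t)=y_n\pi t$. By (4.1),
$$\psi+e^{-tA_0}|y_n|\to\psi\quad\text{in }L^2\cap L^r,\text{ uniformly for }t\ge t_n-2.$$
By Lemma 5.2 with $Q=\{\psi\}$, there is a $k$ such that $u_n(t)\in K_k$ for all large $n$ and all $t\ge t_n-2$.

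By (6.1) and (3.3), the functions $u_n(t_n-1)=S_k(1)u_n(t_n-2)$ are bounded in $V$. A subsequence converges a.e., and hence in $H$ by $(*)$. Using (3.3) again, we see that $u_n(t_n)=S_k(1)u_n(t_n-1)$ converges in $V$ along this subsequence. By $(*)$ it also converges in $L^r$. ∎

**Theorem 6.2.** *Assume* (G). *Then the solutions of* (1.1) *form a global semiflow $\pi$ on $Y=V$ which satisfies* (AC).

*Proof.* *Step 1: local existence.* Each $y\in V$ is an interior point of some $K_k$. By Theorem 3.2(4) and Proposition 5.3, there are a neighbourhood $U_y$ of $y$ and a time $\tau_y>0$ such that every initial value in $U_y$ has a solution on $[0,\tau_y]$. In particular, each initial value has a unique maximal solution $u$, defined on an interval $[0,\omega[$.

*Step 2: the Lyapunov functional.* Put $F(x,\xi)=\int_0^1f(x,s\xi)\cdot\xi\,ds$. By (G), $\nabla_\xi F=f$. By (5.1) and (1.2),
$$F(x,\xi)\le D|\xi|,\qquad|F(x,\xi)|\le D|\xi|+\overline C\big(a|\xi|^2+|\xi|^{2^*}\big).$$
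Hence $\mathcal L(v)=\frac12\|v\|^2-\int F(x,v)$ is bounded on bounded subsets of $V$, and $\mathcal L(v)\ge\frac14\|v\|^2-C$.

The identity $\int(F(x,v+h)-F(x,v))=\int_0^1\langle\widehat f(v+sh),h\rangle\,ds$ shows that $\mathcal L$ is $C^1$, with derivative $A-\widehat f$. By Theorem 3.2(2), $(\mathcal L\circ u)'=-|\dot u|_{L^2}^2$ for $t>0$. Therefore
$$\tfrac14\|u(t)\|^2+\int_s^t|\dot u|_{L^2}^2\le\mathcal L(u(s))+C,\qquad0\le s\le t<\omega.\tag{6.3}$$

*Step 3: global existence.* The time $\tau_y$ is not known to be uniform on bounded sets, so (6.3) alone does not suffice. Suppose that $\omega<\infty$. By (6.3), $u(t)$ converges as $t\to\omega$ to some $v\in V$, strongly in $H$ and weakly in $V$.

For $0<\tau<\omega$ put $e(\tau)=\int_{\omega-\tau}^\omega|\dot u|_{L^2}^2$. Choose $t_\tau\in\,]\omega-\tau,\omega[$ with $|\dot u(t_\tau)|_{L^2}^2\le e(\tau)/\tau$. By the Cauchy–Schwarz inequality, $|u(t_\tau)-v|_{L^2}^2\le\tau e(\tau)$. Consequently
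$$|\langle Au(t_\tau)-\widehat f(u(t_\tau)),u(t_\tau)-v\rangle|=|\langle\dot u(t_\tau),u(t_\tau)-v\rangle|\le e(\tau)\to0\quad\text{as }\tau\to0.$$
By Lemma 5.4, $u(t_\tau)\to v$ in $V$. For small $\tau$ we thus have $u(t_\tau)\in U_v$ and $t_\tau+\tau_v>\omega$. This contradicts maximality, so $\omega=\infty$.

*Step 4: continuity.* Let $y_n\to y$ in $V$ and $T>0$. Choose $k$ so that $y\pi[0,T]$ lies in the interior of $K_k$. By Theorem 3.2(4), $S_k(t)y_n\to y\pi t$ in $V$, uniformly on $[0,T]$. For large $n$ these curves stay in $K_k$, so they coincide with $y_n\pi t$. Hence $\pi$ is continuous.

*Step 5: compactness.* Let $(y_n)$ and $(t_n)$ be as in (AC), with $t_n\ge2$, and put $u_n(t)=y_n\pi t$. By (6.1), each $u_n$ satisfies $\|u_n(s)\|\le C$ at some $s\in[0,1]$. Then (6.3) gives
$$\sup_{t\ge1}\|u_n(t)\|^2+\int_1^\infty|\dot u_n|_{L^2}^2\le C.$$
Choose $s_n\in[t_n-1,t_n]$ with $|\dot u_n(s_n)|_{L^2}^2\le C$, and put $v_n=u_n(s_n)$.

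We now use tail estimates as in [20, 18]. Let $\vartheta\colon\mathbb R^N\to[0,1]$ be smooth, equal to $0$ for $|x|\le1$ and to $1$ for $|x|\ge2$. Put $\vartheta_R(x)=\vartheta(x/R)$, $R\ge1$. For $w\in V$, each term of $\langle w,\vartheta_R^2w\rangle_1-\|\vartheta_Rw\|^2$ contains a derivative of $\vartheta_R$. So this difference is at most $CR^{-1}\|w\|^2$ in absolute value. Testing (1.3) with $\vartheta_R^2u_n$ gives, for $t\ge1$,
$$\frac12\frac d{dt}|\vartheta_Ru_n|_{L^2}^2+\lambda_1|\vartheta_Ru_n|_{L^2}^2\le\frac CR+\int\vartheta_R^2c.$$
It follows that $\lim_{R\to\infty}\limsup_n|\vartheta_Rv_n|_{L^2}=0$.

By this and Rellich's theorem on balls, a subsequence of $(v_n)$ converges to some $v$, strongly in $H$ and weakly in $V$. Then
$$\langle Av_n-\widehat f(v_n),v_n-v\rangle=-\langle\dot u_n(s_n),v_n-v\rangle\to0,$$
so $v_n\to v$ in $V$ by Lemma 5.4. Along a further subsequence $t_n-s_n\to\tau\in[0,1]$. Hence $u_n(t_n)=v_n\pi(t_n-s_n)\to v\pi\tau$ in $V$. ∎

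*Proof of Theorem 1.4, parts 1 and 2.* Part 1 follows from Proposition 5.3 and Theorems 6.1 and 6.2. By (AC), Proposition 2.1 applies to
$$E=\{y\in Y\mid|y|_{L^2}^2\le1+|c|_{L^1}/\lambda_1\}.$$
By (6.1), every $H$-bounded subset of $Y$ is carried into $E$ in finite time. The compact invariant set given by Proposition 2.1 therefore attracts every such subset. ∎

**Remark 6.3.** Parts 1 and 2 remain true if Hypothesis 1.3(3) is weakened to $f(x,\xi)\cdot\xi\le c(x)+d(x)|\xi|$, where $d\ge0$ and
$$\int_{\{d\le1\}}d^2+\int_{\{d>1\}}d^{\,s}<\infty,\qquad s=\frac{N\rho}{2\rho+2}.$$
Since $s<N/2$, this is less local integrability than is required in [2, 9].

To see this, let $k\ge1$ and put $d_k=d\,1_{\{d>k\}}$ and $w=\varepsilon+d_k^{\rho/(\rho+1)}$. Then
$$d|\xi|\le w|\xi|^2+d_k^{(\rho+2)/(\rho+1)}+\varepsilon^{-1}(d-d_k)^2,$$
and the last two terms lie in $L^1\cap L^q$. Moreover, $d_k^{\rho/(\rho+1)}\to0$ in $L^{N/2}$ as $k\to\infty$. For small $\varepsilon$ and large $k$, the functions $\beta-wI$ and $f(x,\xi)-w\xi$ therefore satisfy Hypotheses 1.2 and 1.3. They define the same equation, and (S) or (G) is preserved.

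## 7. Regularity and dimension of the attractor

Fix $k$ with $\mathcal A\subset K_k$. Then $u\pi t=S_k(t)u$ on $\mathcal A$, so Theorem 3.2 applies there.

*Proof of Theorem 1.4, part 3.* Put $g_u=Au-\widehat f(u)$. If $u=y\pi1$ with $y\in\mathcal A$, then $-g_u$ is the derivative of $S_k(t)y$ at $t=1$. Thus $g_u\in H$.

Let $u_n\to u$ in $\mathcal A$, and write $u_n=y_n\pi1$ with $y_n\in\mathcal A$. Every subsequence has a further subsequence with $y_n\to y$ and $y\pi1=u$. By Theorem 3.2(3), $g_{u_n}\to g_u$ in $H$. This proves the first assertion.

Now make the additional assumptions of part 3. Since $(N-4)\rho<4$, we can choose $\ell>2\rho+2$ with $1/\ell+2/N\ge1/2$. Then $\ell>2^*$, and the exponent $s$ in Proposition 4.4 is at most $2$.

For $u\in\mathcal A$ put $v=|u|$ and $h=|f(\cdot,0)|+|g_u|$. Lemma 4.1 and (1.2) give, for every level $l>0$,
$$\langle v,v\,v_l^{p-2}\rangle_1\le\langle u,u\,v_l^{p-2}\rangle_1\le\int\big(\overline C(a+|u|^\rho)v^2+hv\big)v_l^{p-2}.$$
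Furthermore,
$$hv\le h1_{\{h>1\}}v+v^2+\min(h,1)^2.$$
As $u$ ranges over $\mathcal A$, $h$ stays bounded in $L^2$. So $h1_{\{h>1\}}$ stays bounded in $L^s$, and $\min(h,1)^2$ in $L^1\cap L^\infty$. The functions $1+\overline C(a+|u|^\rho)$ form a form-small set, because $\mathcal A$ is compact in $L^r$. By Proposition 4.4, $\mathcal A$ is bounded in $L^\ell$. By interpolation, the inclusion $\mathcal A\to L^{2\rho+2}$ is continuous.

For $u,u'\in\mathcal A\cup\{0\}$ and $z\in V$, (1.2) and (1.4) yield
$$|\langle\widehat f(u)-\widehat f(u'),z\rangle|\le C\|u-u'\|\,|z|_{X^\alpha}+C|u-u'|_{L^{2\rho+2}}|z|_{L^2}.$$
Hence $\widehat f$ is continuous from $\mathcal A$ to $X^{-\alpha}$. Since $u=A^{-1}(\widehat f(u)+g_u)$, the set $\mathcal A$ is continuously included in $X^{1-\alpha}$. It is therefore compact there. ∎

*Proof of Theorem 1.4, part 4.* Define $\varepsilon>0$ by $2\varepsilon=1-\mu/\lambda_1$. Choose an orthonormal basis of $H$ consisting of elements of $V$, and let $Q_n$ be the orthogonal projection onto the span of its first $n$ elements. We claim that for some $n$
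$$\int(W+C'|u|^\rho+C'|v|^\rho)|z|^2\le\varepsilon\|z\|^2+n|Q_nz|_{L^2}^2,\qquad u,v\in\mathcal A,\ z\in V.\tag{7.1}$$

Otherwise, for each $n$, (7.1) fails for some $u_n,v_n,z_n$ with $\|z_n\|=1$. The left sides are bounded, so $Q_nz_n\to0$ in $H$. Hence $z_n\rightharpoonup0$ in $V$, and $\int W|z_n|^2\to0$. The functions $|z_n|^2$ are bounded in $L^{N/(N-2)}$ and tend to $0$ in $L^1$ on bounded sets. So they tend weakly to $0$ in $L^{N/(N-2)}$. The functions $|u_n|^\rho+|v_n|^\rho$ lie in a compact subset of $L^{N/2}$. Thus the left sides tend to $0$, although they exceed $\varepsilon$. This proves the claim.

Let $w(t)=u\pi t-v\pi t$ with $u,v\in\mathcal A$. By (1.5) and (7.1),
$$\tfrac d{dt}|w|_{L^2}^2+2\varepsilon\lambda_1|w|_{L^2}^2\le2n|Q_nw|_{L^2}^2.$$
Choose $T$ with $e^{-2\varepsilon\lambda_1T}\le1/8$. Then
$$|w(T)|_{L^2}^2\le\tfrac18|w(0)|_{L^2}^2+2n\int_0^T|Q_nw|_{L^2}^2\,dt.\tag{7.2}$$
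Since $\|\dot w\|_*\le C\|w\|$, (3.2) also gives a constant $L$ with $|Q_nw|_{H^1(0,T;Q_nH)}\le L|w(0)|_{L^2}$.

We finish with a standard covering argument; compare [11]. The closed ball of radius $L$ in $H^1(0,T;Q_nH)$ is relatively compact in $L^2(0,T;H)$. Cover it by $J$ sets whose diameters in the latter space are at most $(16n)^{-1/2}$.

Let $E\subset\mathcal A$ have $H$-diameter at most $d$. The curves $Q_n(u\pi\,\cdot)$, $u\in E$, lie in a ball of radius $Ld$ in $H^1(0,T;Q_nH)$. Scaling and translating the cover divides $E$ into at most $J$ parts. By (7.2), the image of each part at time $T$ has $H$-diameter at most $d/2$.

Since $\mathcal A\pi T=\mathcal A$, induction shows that $\mathcal A$ is covered by $J^i$ sets of $H$-diameter at most $C2^{-i}$, for each $i$. By (3.3) and $\mathcal A\pi1=\mathcal A$, it is also covered by $J^i$ sets of $V$-diameter at most $C2^{-i/2}$. Its fractal dimension in $V$ is therefore at most $2\log_2J$. ∎

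**Remark 7.1.** If $\Omega$ has finite measure, the inclusion $V\subset H$ is compact, and (1.5) holds automatically with $\mu=0$ and $W=\overline Ca$.

## 8. Optimality of the hypotheses

Fix a smooth nonincreasing function $\chi\colon[0,\infty[\,\to[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty[$.

Self-similar subsolutions were used to prove blow-up by Souplet and Weissler [19], and self-similar solutions to prove nonuniqueness by Haraux and Weissler [12]. We use one profile in both directions of time, and we cut off the power nonlinearity so that it becomes dissipative.

*Proof of Theorem 1.5.* *Step 1: the nonlinearity.* Put $\kappa=4N+11+1/\rho$, and define $\Lambda>0$ by $\Lambda^\rho=\kappa(\kappa/8)^{2\rho+2}$. Set
$$f(x,u)=1_B(x)\,|u|^\rho u\,\chi\big(|x|^{2/\rho}|u|/\Lambda\big).$$
Then $|\partial_uf|\le C|u|^\rho$, and $f$ vanishes for $|u|\ge2\Lambda|x|^{-2/\rho}$. As $2(\rho+2)/\rho=N/q$, both $fu$ and $\int_0^uf\,ds$ are at most $(2\Lambda)^{\rho+2}|x|^{-N/q}1_B$. Also
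$$|f(x,u)|\le D_0(x):=(2\Lambda)^{\rho+1}|x|^{-2-2/\rho}1_B(x).$$
Since $\rho>4/(N-2)$, we have $N\rho/(2\rho+2)>2_*$. So $D_0\in L^p$ for some $p\in\,]2_*,2[$. By dominated convergence, $\widehat f$ is continuous from $V$ to $L^p\subset V'$.

*Step 2: the profile.* For $0<\tau\le1$ put
$$\zeta(\tau)(x)=\Lambda\tau^{-1/\rho}\sigma^2,\qquad\sigma=(1-|x|^2/\tau)_+.$$
The function $\zeta(\tau)$ lies in $H^2(\mathbb R^N)$ and is supported in $\overline B$. Since $|x|^{2/\rho}\zeta\le\Lambda$, we have $f(x,\zeta)=\zeta^{\rho+1}$. For $|x|^2<\tau$,
$$\partial_\tau\zeta=\Lambda\tau^{-1-1/\rho}\big(2\sigma(1-\sigma)-\sigma^2/\rho\big),\qquad\Delta\zeta=\Lambda\tau^{-1-1/\rho}\big(8(1-\sigma)-4N\sigma\big).$$
Hence $|\partial_\tau\zeta|-\Delta\zeta+\zeta\le\Lambda\tau^{-1-1/\rho}(\kappa\sigma-8)$ there. Considering $\sigma\le8/\kappa$ and $\sigma>8/\kappa$ separately, we see that $\kappa\sigma-8\le\Lambda^\rho\sigma^{2\rho+2}$ on $[0,1]$. Therefore
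$$\pm\partial_\tau\zeta-\Delta\zeta+\zeta\le f(x,\zeta)\quad\text{a.e. in }\Omega.\tag{8.1}$$
With $\eta=N/2-1-2/\rho>0$, scaling gives
$$|\zeta(\tau)|_{L^r}=|\zeta(1)|_{L^r}>0,\qquad\|\zeta(\tau)\|^2\le C\tau^\eta,\qquad|\partial_\tau\zeta(\tau)|_{L^2}^2=C\tau^{\eta-1}.\tag{8.2}$$
In particular, $\zeta\in Z_1$ with $\zeta(0)=0$.

*Step 3: proof of part 1.* Choose $u_0\in C_c^\infty(\Omega)$ with $u_0\ge\zeta(1)$. Suppose that $u$ is a solution on $[0,1]$ with $u(0)=u_0$. Put $v(t)=\zeta(1-t)$ and $w=(v-u)_+$.

For $T<1$, the ranges of $u$ and $v$ on $[0,T]$ are compact in $Y$, so they lie in one $K_k$. The proof of (5.3) did not use $c$. By Lemma 2.2, (8.1) and (5.3),
$$\frac12\frac d{dt}|w|_{L^2}^2+\|w\|^2\le\int(\widehat f(v)-\widehat f(u))w\le\int W_{u,v}w^2\le\frac12\|w\|_\lambda^2.$$
As $w(0)=0$, Gronwall's lemma gives $u(t)\ge\zeta(1-t)$ for all $t<1$. By (8.2),
$$\int_{\{|x|^2<1-t\}}|u(t)|^r\ge|\zeta(1)|_{L^r}^r>0,\qquad t<1.$$
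This contradicts the convergence $u(t)\to u(1)$ in $L^r$.

*Step 4: proof of part 2.* Let $\mathcal H=L^2(]0,1[\,\times B)$. For $v\in\mathcal H$, extended by zero, let $u\in Z_1$ solve
$$\dot u+Au=\widehat f(\max(v,\zeta)),\qquad u(0)=0,$$
and let $\Phi(v)\in\mathcal H$ be the restriction of $u$. The right side is dominated by $D_0$, so $\Phi$ is continuous. Its range is bounded in $L^2(0,1;H^1(B))\cap H^1(0,1;H^{-1}(B))$, hence relatively compact in $\mathcal H$ by the Aubin–Lions lemma. Schauder's theorem gives a $u\in Z_1$ with
$$\dot u+Au=\widehat f(\max(u,\zeta)),\qquad u(0)=0.$$

For $w=(\zeta-u)_+$, Lemma 2.2 and (8.1) give
$$\frac12\frac d{dt}|w|_{L^2}^2+\|w\|^2\le\int\big(\widehat f(\zeta)-\widehat f(\max(u,\zeta))\big)w=0.$$
Hence $u\ge\zeta$. So $u$ is nonzero and satisfies (1.3).

It remains to prove continuity into $V$. The conjugate exponent $p'$ lies in $]2,2^*[$, so $|z|_{L^{p'}}\le C\|z\|^\theta|z|_{L^2}^{1-\theta}$ for some $\theta<1$. Since $\|e^{-tA}z\|\le t^{-1/2}|z|_{L^2}$, the norm of $e^{-tA}\colon L^2\to L^{p'}$ is at most $Ct^{-\theta/2}$. By duality and the semigroup property, the norm of $e^{-tA}\colon L^p\to V$ is at most $Ct^{-(1+\theta)/2}$, which is integrable at $0$.

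Now $\widehat f(u)\in L^\infty(0,1;L^p)$, so the formula
$$u(t)=\int_0^te^{-(t-s)A}\widehat f(u(s))\,ds$$
shows that $u\in C([0,1],V)$. The equation then gives $u\in C^1([0,1],V')$. ∎

**Remark 8.1.** The strict inequality $\mu<\lambda_1$ in Theorem 1.4(4) is also needed. Let $\Omega$ be a union of disjoint unit balls $B_n$, $n\in\mathbb N$, let $A=-\Delta$, and put $f(x,u)=\lambda_1u\,\chi(2^n|u|)$ on $B_n$. Hypothesis 1.3 holds with $a=1$ and $c=4^{1-n}\lambda_1$ on $B_n$. Inequality (1.5) holds with $\mu=\lambda_1$ and $W=0$.

Let $\varphi_n$ be the first Dirichlet eigenfunction of $B_n$, with maximum $1$. Every sum $\sum_nt_n\varphi_n$ with $|t_n|\le2^{-n}$ is an equilibrium. Thus $\mathcal A$ contains cubes of every dimension.
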